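\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\title[Galois generators in wild extensions]{Galois generators in wildly ramified extensions and Perrin-Riou's question for Lubin--Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{abstract}
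Perrin-Riou proved that $\Z_p[[Z]]^{\psi=0}$ is free of rank one over the Iwasawa algebra and asked what happens for Lubin--Tate groups. For every finite extension $K\neq\Q_p$, we show that $\OO_K[[Z]]^{\psi=0}$ is torsion-free of infinite rank, and we compute, up to a bounded error, how many generators it needs modulo $(\pi,Z^N)$. The main tool applies to every finite Galois extension $L/K$: each ideal of $L$ is generated over the group ring by at most $ew+2$ elements, where $e$ is the absolute ramification index of $K$ and $p^w$ is the order of wild inertia. This bound is asymptotically attained in every totally ramified $p$-adic Lie tower. As an application, the ring of integers of a Galois number field of degree $n$ is spanned by the conjugates of at most $1+\log_2n$ elements, with equality for the $2$-power cyclotomic fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $K$ be a finite extension of $\Q_p$ with uniformizer $\pi$, ramification index $e$ and residue field $k$ of order $q=p^f$. We put $d=ef$. For a module $X$ over a ring $R$, we write $\mu_R(X)$ for the minimal number of generators of $X$.

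Let $L/K$ be a finite Galois extension with group $G$. By Noether's theorem \cite{No32}, $\mu_{\OO_K[G]}(\OO_L)=1$ exactly when $L/K$ is tamely ramified. For wild extensions, one usually follows Leopoldt and enlarges the group ring to the associated order. Byott \cite{By97} showed that even this fails to produce a single generator for many extensions between Lubin--Tate division fields. Del Corso, Ferri and Lombardo \cite{DFL22} keep the group ring and study the smallest index of a free submodule. We also keep the group ring, and we count generators.

There is a related problem at infinite level. Let $\G$ be the Lubin--Tate formal group attached to $\pi$, with coordinate $Z$ and addition $\oplus$. The group $\Gamma=\OO_K^\times$ acts on $\OO_K[[Z]]$ through $Z\mapsto[a](Z)$, and
\begin{align*}
M\coloneqq\OO_K[[Z]]^{\psi=0}=\Bigl\{A\in\OO_K[[Z]] : \sum_{\zeta\in\G[\pi]}A(Z\oplus\zeta)=0\Bigr\}
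\end{align*}
is a compact module over $\Lambda=\OO_K[[\Gamma]]$. Perrin-Riou determined it in the cyclotomic case and asked about the Lubin--Tate case; see \cite[\S1.7]{AB24}. The following is known.

\begin{thm}[{\cite[Lemma 1.5]{PR90}, \cite[\S1.7]{AB24}}]\label{known}
Suppose that $\pi=p$. If $K=\Q_p$, then $M$ is free of rank one over $\Lambda$. If $K$ is the unramified quadratic extension of $\Q_p$, then it is not.
\end{thm}

Ardakov and Berger deduce the second assertion from the Katz isomorphism. Their proof of that isomorphism uses the fact that the dual of $\G$ has dimension one.

We treat all fields $K\neq\Q_p$, and we determine both the rank of $M$ and the rate at which new generators appear. Let $M_N$ be the image of $M$ in $k[[Z]]/(Z^N)$. Put $\Lambda'=\OO_K[[1+p^2\OO_K]]$. This is a power series ring in $d$ variables, over which $\Lambda$ is finite and free.

\begin{thm}\label{main1}
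Suppose that $K\neq\Q_p$.
\begin{enumerate}
\item As $N\to\infty$, we have
\begin{align*}
\mu_\Lambda(M_N)=
\begin{cases}
(d-1)\log_pN+O(1)&\text{if }e=1,\\
d\log_pN+O(1)&\text{if }e\geq2.
\end{cases}
\end{align*}
In particular, $M$ is not finitely generated over $\Lambda$.
\item The $\Lambda'$-module $M$ is torsion-free of infinite rank.
\end{enumerate}
\end{thm}

The proof rests on a quantitative form of Noether's theorem that allows arbitrary ramification and arbitrary Galois groups.

\begin{thm}\label{main2}
Let $L/K$ be a finite Galois extension with group $G$, whose wild inertia subgroup has order $p^w$. Every fractional ideal $\fa$ of $L$ satisfies
\begin{align*}
\mu_{\OO_K[G]}(\fa)\leq ew+2,
\end{align*}
and $\mu_{\OO_K[G]}(\fa)\leq ew+1$ if $p-1$ divides $e$. Moreover, the $\OO_K$-module $H^1(G,\OO_L)$ has length at most $ew$.
\end{thm}

The constant $2$ cannot be lowered in general (Example \ref{sharp}). The next result shows that the term $ew$ is optimal over every base field.

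\begin{thm}\label{towers}
\begin{enumerate}
\item Let $K_\infty/K$ be an infinite totally ramified Galois extension whose group is a $p$-adic Lie group. Write $K_\infty$ as an increasing union of finite Galois extensions $L_n/K$, and let $\fa_n$ be any fractional ideal of $L_n$. Then
\begin{align*}
\lim_{n\to\infty}\frac{\mu_{\OO_K[\Gal(L_n/K)]}(\fa_n)}{\log_p[L_n:K]}=e.
\end{align*}
\item Let $K_n=K(\G[\pi^n])$. Then $\mu_{\OO_K[\Gal(K_n/K)]}(\OO_{K_n})=dn+O(1)$. If $e=1$, this number equals $d(n-1)+1$ for all $n\geq1$.
\end{enumerate}
\end{thm}

The local bound also has a global consequence.

\begin{cor}\label{global}
Let $\mathcal{N}\neq\Q$ be a Galois number field with group $G$. Let $\Omega$ be the largest number of prime factors, counted with multiplicity, of a ramification index of $\mathcal{N}/\Q$. Every $G$-stable fractional ideal $\fa$ of $\mathcal{N}$ satisfies
\begin{align*}
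\mu_{\Z[G]}(\fa)\leq1+\Omega\leq1+\log_2|G|.
\end{align*}
Both inequalities are equalities for $\fa=\Z[\zeta_{2^n}]$ with $n\geq2$. Moreover, the order of $H^1(G,\OO_{\mathcal{N}})$ divides $|G|$.
\end{cor}

By duality, generators of an ideal correspond to elements that are invariant modulo the dual ideal. The valuation of such an element is constrained by Le Borgne's optimal form of the Ax--Sen--Tate theorem \cite{LB10}, which he used to describe $H^1$ with coefficients in $\OO_{\overline K}$. We reprove the estimate that we need (Proposition \ref{ax}); the bound on $H^1$ in Theorem \ref{main2} follows from it directly. To treat generators of arbitrary ideals, we count the admissible valuations with a permutation of $\Z$. The idea of excluding cancellation through the injectivity of such a map comes from Sen's work on cyclic extensions \cite{Se69}.

Section 2 introduces this permutation. Section 3 contains the estimate for almost invariant elements and two lemmas on modules. Theorem \ref{main2}, Corollary \ref{global} and Theorem \ref{towers}(1) are proved in Section 4. Section 5 treats Lubin--Tate groups and proves Theorems \ref{towers}(2) and \ref{main1}.

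\vspace{10pt}
\noindent
\textsc{Notation:} For a local field $F$, we denote by $v_F$ the valuation on $\overline F$ with $v_F(F^\times)=\Z$. We set $v_p(0)=+\infty$. Fractional ideals are nonzero.

\section{The map $\Phi$}

Fix positive integers $w$ and $E$. For $r\in\Z$, put $\iota(r)=\min\{v_p(r),w-1\}$ and
\begin{align*}
\Phi(r)\coloneqq r+E\sum_{i=1}^{\iota(r)}p^i,\qquad C\coloneqq\frac{pE}{p-1}.
\end{align*}
These are related by
\begin{align}\label{PhiC}
\Phi(r)+C=r+p^{\iota(r)}C.
\end{align}

\subsection{Basic properties}

\begin{lem}\label{isometry}
We have $v_p(\Phi(r)-\Phi(r'))=v_p(r-r')$ for all $r,r'\in\Z$, and $\Phi$ is a permutation of $\Z$.
\end{lem}

\begin{proof}
The formula is clear if $\iota(r)=\iota(r')$. If $i=\iota(r)<\iota(r')$, then $v_p(r-r')=i$, and the two sums in the definition of $\Phi$ differ by a multiple of $p^{i+1}$. This proves the formula. Hence $\Phi$ permutes the classes modulo $p^w$. Since $\Phi(r+p^w)=\Phi(r)+p^w$, it is bijective.
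\end{proof}

In the rest of this section, we suppose that $E=et$ with $p\nmid t$, and $\rho$ denotes a residue class modulo $t$. Note that $\Phi$ permutes the elements of $\rho$.

\begin{lem}\label{crossing}
For every $b\in\Z$, exactly $e(w-1)$ elements $r\in\rho$ satisfy $r<b\leq\Phi(r)$.
\end{lem}

\begin{proof}
Replace $b$ by $b+1$. If $b\in\rho$ and $\Phi(b)\neq b$, the set in question gains $b$ and loses $\Phi^{-1}(b)$. Otherwise it does not change. Its size $\nu$ is therefore independent of $b$. Summing over $tp^w$ consecutive values of $b$, we get
\begin{align*}
tp^w\nu=\sum_{r\in\rho/tp^w\Z}(\Phi(r)-r)=E\sum_{i=1}^{w-1}p^i\cdot p^{w-i}=E(w-1)p^w,
\end{align*}
because $r$ runs once through each class modulo $p^w$.
\end{proof}

\subsection{A counting formula}

For $a\in\Z$ and a real number $c\geq0$, put
\begin{align*}
B_c(a,\rho)\coloneqq\{r\in\rho : p^w\nmid r,\ r<a\leq\Phi(r)+c\}.
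\end{align*}

\begin{prop}\label{count}
\begin{enumerate}
\item We have $|\#B_C(a,\rho)-ew|\leq1$. If $p-1$ divides $e$, then $\#B_C(a,\rho)=ew$.
\item We have $\#B_E(a,\rho)\leq ew$.
\end{enumerate}
\end{prop}

\begin{proof}
First drop the condition $p^w\nmid r$. By Lemma \ref{crossing} with $b=a-\lfloor c\rfloor$, the resulting set has
\begin{align*}
e(w-1)+\#\bigl(\rho\cap[a-\lfloor c\rfloor,a)\bigr)
\end{align*}
elements. For $c=E$ this equals $ew$, which gives (2).

For real $z\geq0$, any $\lfloor mz\rfloor$ consecutive integers include either $\lfloor z\rfloor$ or $\lceil z\rceil$ members of a given class modulo $m$. Take $c=C=t(e+z)$, where $z=e/(p-1)$. The number displayed above is then $ew+\lfloor z\rfloor$ or $ew+\lceil z\rceil$. By \eqref{PhiC}, the multiples of $p^w$ that we must remove form one class modulo $tp^w$ within an interval of $\lfloor p^{w-1}C\rfloor=\lfloor tp^wz\rfloor$ integers. There are $\lfloor z\rfloor$ or $\lceil z\rceil$ of them, and (1) follows.
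\end{proof}

\section{Preliminaries}

\subsection{Almost invariant elements}

Let $F$ be a finite extension of $\Q_p$. Put $E=v_F(p)$ and $C=pE/(p-1)$. For $x\in\overline F$, let
\begin{align*}
\Delta(x)\coloneqq\min_{\sigma\in\Gal(\overline F/F)}v_F(\sigma x-x).
\end{align*}
Choose a compatible system $(\varpi_l)_{l\geq0}$ of $p^l$-th roots of a uniformizer of $F$. For $l\geq1$, a primitive $p^l$-th root of unity $\zeta$ satisfies $v_F(\zeta-1)=p^{-l}C$. Hence
\begin{align}\label{radical}
\Delta(\varpi_l^j)=p^{-l}(j+C)\qquad(j\in\Z,\ p\nmid j,\ l\geq1).
\end{align}

An algebraic extension $F_\infty/F$ is \emph{deeply ramified} if the differents of its finite subextensions have unbounded valuation. We use two facts from \cite[\S2]{CG96}. First, for every finite extension $F'$ of a deeply ramified field $F_\infty$, the trace maps the maximal ideal of $F'$ onto that of $F_\infty$. Second, an infinite totally ramified $p$-adic Lie extension is deeply ramified. The field $\bigcup_lF(\varpi_l)$ is also deeply ramified, since the different of $F(\varpi_l)/F$ is divisible by $p^l$.

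The next lemma is Tate's averaging argument.

\begin{lem}\label{average}
Let $F_\infty/F$ be deeply ramified, let $x\in\overline F$, and let $c<\Delta(x)$ be a real number. There exists $y\in F_\infty$ with $v_F(y-x)>c$, and hence with $\Delta(y)>c$.
\end{lem}

\begin{proof}
The valuation of $F_\infty$ is not discrete. So there is $\alpha\in F_\infty(x)$ whose trace to $F_\infty$ is $1$ and which satisfies $v_F(\alpha)>c-\Delta(x)$. For $y=\Tr(\alpha x)$, we have $y-x=\sum_\sigma\sigma(\alpha)(\sigma x-x)$, where $\sigma$ runs through the $F_\infty$-embeddings of $F_\infty(x)$.
\end{proof}

\begin{prop}[cf. \cite{LB10}]\label{ax}
Let $x\in\overline F^\times$, and suppose that $v_F(x)$ has denominator exactly $p^n$ with $n\geq1$. Then $\Delta(x)\leq v_F(x)+p^{-n}C$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{average}, there is a counterexample $y$ of the same valuation in some $F(\varpi_l)$. Write $y=\sum_{j=0}^{p^l-1}c_j\varpi_l^j$ with $c_j\in F$. For $c_j\neq0$, put $r_j=p^lv_F(c_j)+j$. These integers are distinct, and the smallest is $p^lv_F(y)$, which is exactly divisible by $p^{l-n}$.

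Choose $\sigma$ with $\sigma\varpi_l=\zeta\varpi_l$, where $\zeta$ has order $p^l$. Then
\begin{align*}
\sigma y-y=\sum_{j\geq1}c_j(\zeta^j-1)\varpi_l^j.
\end{align*}
If $c_j\neq0$, the $j$-th term has valuation
\begin{align*}
p^{-l}\bigl(r_j+p^{v_p(r_j)}C\bigr)=p^{-l}(\Phi(r_j)+C),
\end{align*}
where $\Phi$ is formed with $w=l$. These valuations are distinct by Lemma \ref{isometry}, so $v_F(\sigma y-y)$ is their minimum. The term with the smallest $r_j$ gives $\Delta(y)\leq v_F(y)+p^{-n}C$, a contradiction.
\end{proof}

\subsection{Tame modules}\label{setup}

The following notation is used whenever $L/K$ is a finite Galois extension. We let $G$ be its group and $P$ the wild inertia subgroup, of order $p^w$. We put $F=L^P$ and $H=G/P$, and we let $t$ be the ramification index of $F/K$. Thus $p\nmid t$ and $E=v_F(p)=et$. We write $\fP$ for the maximal ideal of $\OO_L$, $k_L$ for its residue field, and $\fP^\delta$ for the different of $L/K$. The group $P$ acts trivially on $T_s\coloneqq\fP^s/\fP^{s+1}$.

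\begin{lem}\label{tame}
The $k[H]$-module $T_s$ is projective, and its isomorphism class depends only on $s$ modulo $t$. We have $\bigoplus_{s=0}^{t-1}T_s\cong k[H]$.
\end{lem}

\begin{proof}
The module $T_s$ is a $k_L$-line with a semilinear action of $H$. The inertia subgroup of $H$ is cyclic of order $t$ and acts through the $s$-th power of a faithful character. If $t\mid s$, Hilbert's Theorem 90 gives a nonzero invariant in $T_s$. Multiplication by it is an isomorphism $T_{s'}\cong T_{s'+s}$.

A Sylow $p$-subgroup of $H$ acts faithfully on $k_L$, so some $\alpha\in k_L$ has trace $1$ under it. The identity of $T_s$ is then the trace of multiplication by $\alpha$, and $T_s$ is projective by Higman's criterion. Finally, $\OO_F/\pi\OO_F\cong k[H]$ by Noether's theorem. This module has a filtration with quotients $T_{jp^w}$ for $0\leq j<t$, and the filtration splits.
\end{proof}

\subsection{Compact modules of finite rank}

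\begin{lem}\label{baire}
A compact torsion-free $\Lambda'$-module $X$ of finite rank is finitely generated.
\end{lem}

\begin{proof}
Let $X_0\subset X$ be a free submodule of the same rank. It is compact, hence closed. Since $\Lambda'$ is factorial, for each $x\in X$ the ideal $\{\lambda:\lambda x\in X_0\}$ has a nonzero generator $\lambda_x$. Let $\fm$ be the maximal ideal of $\Lambda'$ and let $\operatorname{ord}$ be the $\fm$-adic order, which is additive on products.

The set $Y_n=\{x:\operatorname{ord}\lambda_x\leq n\}$ is closed, because $\Lambda'\setminus\fm^{n+1}$ is compact. By Baire's theorem, some $Y_n$ has an interior point. Finitely many translates of this set cover $X$, and $Y_n+Y_{n'}\subset Y_{n+n'}$. Hence $\operatorname{ord}\lambda_x$ is bounded. Choose $x$ for which it is maximal.

Let $y\in X$, and choose a prime element $\eta$ that does not divide $\lambda_x\lambda_y$. After localization at a prime factor of $\lambda_x\lambda_y$, any two of the elements $x+\eta^jy$ with $j\geq1$ generate the same module as $x$ and $y$. For all but finitely many $j$, it follows that $\lambda_{x+\eta^jy}$ is divisible by both $\lambda_x$ and $\lambda_y$. By maximality, $\lambda_y$ divides $\lambda_x$. Thus $X\cong\lambda_xX\subset X_0$.
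\end{proof}

\section{Proof of Theorem \ref{main2}}

\subsection{Generators and valuations}

We keep the notation of Subsection \ref{setup}. For $a\in\Z$, put
\begin{align*}
\cV(a)\coloneqq\{v_L(x): x\in L\setminus\fP^a,\ gx-x\in\fP^a\text{ for all }g\in P\}.
\end{align*}

\begin{prop}\label{duality}
Let $\fa=\fP^b$ and $a=-b-\delta$. Then
\begin{align*}
\mu_{\OO_K[G]}(\fa)\leq\max_{\rho\in\Z/t\Z}\#\bigl(\cV(a)\cap\rho\cap[a-tp^w,a)\bigr).
\end{align*}
Equality holds if $L/K$ is totally ramified.
\end{prop}

\begin{proof}
Let $Q$ be the module of $P$-coinvariants of $\fa/\pi\fa$. The kernel of $\OO_K[G]\to k[H]$ lies in the Jacobson radical, so $\mu_{\OO_K[G]}(\fa)=\mu_{k[H]}(Q)$. Let $Q^s$ be the image of $\fP^s$ in $Q$. For $b\leq s<b+tp^w$, the $\OO_F$-module $Q^s/Q^{s+1}$ is a quotient of the simple module $T_s$. It is therefore $0$ or $T_s$.

The trace gives a perfect $G$-invariant pairing between $\fa/\pi\fa$ and $\pi^{-1}\fP^a/\fP^a$, in which the annihilator of $\fP^s$ is $\fP^{-s-\delta}$. Now $Q^s\neq Q^{s+1}$ if and only if some $P$-invariant functional kills $\fP^{s+1}$ but not $\fP^s$. This means that $-s-\delta-1\in\cV(a)$.

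By Lemma \ref{tame}, $Q$ is the direct sum of the corresponding modules $T_s$. It is thus a quotient of $k[H]^m$, where $m$ is the maximum in the statement. If $L/K$ is totally ramified, then $T_0,\dots,T_{t-1}$ are the distinct characters of $H$, and $m$ generators are necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The interval $[a-tp^w,a)$ contains exactly one multiple of $p^w$ from each class $\rho$. If $w=0$, Proposition \ref{duality} therefore gives one generator.

Suppose that $w\geq1$. Let $r=v_L(x)\in\cV(a)$, with $x$ as in the definition, and suppose that $i=v_p(r)<w$. Since $v_L=p^wv_F$, the denominator of $v_F(x)$ is $p^{w-i}$. Proposition \ref{ax} gives
\begin{align}\label{key}
a\leq r+p^iC.
\end{align}
By \eqref{PhiC}, every element of $\cV(a)\cap\rho$ that is not divisible by $p^w$ lies in $B_C(a,\rho)$. Hence
\begin{align}\label{bound}
\mu_{\OO_K[G]}(\fa)\leq1+\max_\rho\#B_C(a,\rho),
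\end{align}
and Proposition \ref{count}(1) gives both bounds on the number of generators.

Since $H^1(G,L)=0$, we have $H^1(G,\OO_L)=(L/\OO_L)^G/(K/\OO_K)$. Filter $(L/\OO_L)^G$ by valuation. Its graded piece in degree $r<0$ lies in $T_r^G$. This space vanishes unless $t\mid r$, and it has dimension at most one over $k$. The pieces with $tp^w\mid r$ come from $K$. By \eqref{key}, any other nonzero piece has
\begin{align*}
r=-tjp^i,\qquad 0\leq i<w,\qquad 1\leq j\leq\frac{pe}{p-1},\qquad p\nmid j.
\end{align*}
There are $\lfloor pe/(p-1)\rfloor-\lfloor e/(p-1)\rfloor=e$ possible values of $j$, so the length is at most $ew$.
\end{proof}

\begin{ex}\label{sharp}
Let $K=\Q_3(\sqrt{-1})$ and $L=K(\varpi)$ with $\varpi^{12}=-3$. Then $e=w=1$ and $t=4$. A generator $g$ of $P$ satisfies $v_L(g\varpi^j-\varpi^j)=j+6$ if $3\nmid j$, and it fixes $\varpi^3$. So the coinvariants of $\OO_L/3\OO_L$ have graded pieces in degrees $0,1,\dots,6$ and $9$. The degrees $1,5,9$ carry the same character of $H$. Hence $\OO_L$ needs $3=ew+2$ generators.
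\end{ex}

\subsection{Number fields}

The passage from local to global generators is a standard argument; cf. \cite{Sw67}.

\begin{proof}[Proof of Corollary \ref{global}]
Put $m=1+\Omega$. By Minkowski's theorem, $m\geq2$. The module $\fa\otimes\Z_p$ is induced from an ideal in a completion $L$ of $\mathcal{N}$, so it needs no more generators than that ideal does. We apply the local results with $K=\Q_p$. One generator suffices if $w=0$. If $p=2$, then $w+1$ generators suffice. If $p$ is odd and $t=1$, then $\lfloor C\rfloor=E$, and $w+1$ generators suffice by \eqref{bound} and Proposition \ref{count}(2). If $t>1$, then $w+2$ generators suffice. In every case the number is at most $m$.

Choose $x_1,\dots,x_m\in\fa$ that generate $\fa/|G|\fa$. A coset of a lattice is Zariski dense in the $\Q$-vector space $\mathcal{N}$, so we may assume that $x_1$ generates a normal basis of $\mathcal{N}$. Let $\Sigma$ be the finite set of primes that divide $[\fa:\Z[G]x_1]$ but not $|G|$. For $p\in\Sigma$, the module $\fa/p\fa$ is cyclic. Change $x_2$ within its class modulo $|G|\fa$ so that it generates $\fa/p\fa$ for all $p\in\Sigma$. Then $x_1,\dots,x_m$ generate $\fa$ at every prime.

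The equality for $\Z[\zeta_{2^n}]$ follows from Theorem \ref{towers}(2) with $K=\Q_2$ and $\pi=2$, which is proved independently in Section 5. By Shapiro's lemma, the $p$-part of $H^1(G,\OO_{\mathcal{N}})$ is $H^1(\Gal(L/\Q_p),\OO_L)$. Its order divides $p^w$ by Theorem \ref{main2}.
\end{proof}

\subsection{Lie towers}

Let $K_\infty/K$ be as in Theorem \ref{towers}(1). Its maximal tamely ramified subextension $F$ is finite over $K$. By Sen's theorem \cite{Se72}, $K_\infty/K$ is strictly arithmetically profinite. The theory of the field of norms \cite[\S\S1--2]{Wi83} then provides a local field $X$ with an action of $\Gal(K_\infty/K)$ and the following properties. For each finite Galois extension $L/K$ with $F\subset L\subset K_\infty$, there are an integer $r(L)$ and an equivariant isomorphism
\begin{align}\label{norms}
X^\times/(1+\fP_X^{r(L)})\cong L^\times/(1+\fP_L^{r(L)})
\end{align}
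that respects valuations and unit filtrations. We have $r(L)\to\infty$ as $L$ exhausts $K_\infty$. There is also $c_0>0$ such that $r(L)\geq c_0[L:F]$ for a cofinal set of fields $L$.

\begin{proof}[Proof of Theorem \ref{towers}(1)]
The upper bound follows from Theorem \ref{main2}. For the lower bound, fix $0<\varepsilon<1$ and choose $l\geq1$ with $p^{-l}C<c_0$. By \eqref{radical} and Lemma \ref{average}, there is $y\in K_\infty$ with $v_F(y)=p^{-l}$ and $\Delta(y)\geq p^{-l}(1+C-\varepsilon)$.

Choose $L$ in the cofinal set with $y\in L$, and write $[L:F]=p^{l+i_0}$. Then $r(L)\geq p^{i_0}C$. We apply \eqref{norms} first to $L$ and then to $L_n$. For all large $n$, this gives $y_n\in L_n$ with
\begin{align*}
v_{L_n}(y_n)=p^{i_0},\qquad v_{L_n}(gy_n/y_n-1)\geq p^{i_0}(C-\varepsilon)\quad\text{for }g\in\Gal(L_n/F).
\end{align*}
Write $[L_n:F]=p^w$. If $v_{L_n}(u-1)\geq b$ and $0<b\leq p^{w-1}C$, then $v_{L_n}(u^p-1)\geq pb$. The powers of $y_n$ therefore show that, for any $a$, the set $\cV(a)$ contains every $r$ with
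\begin{align*}
i_0\leq v_p(r)<w,\qquad 0<a-r\leq p^{v_p(r)}(C-\varepsilon).
\end{align*}

We compare these integers with $B_C(a,\rho)$, which has at least $ew-1$ elements. The number of its elements with $v_p(r)<i_0$ is bounded independently of $n$ and $a$. So is the number with $r<a-tp^w$, since these satisfy $p^{v_p(r)}>p^w/C$ and $a-r\leq p^{w-1}C$. It remains to count the elements with
\begin{align*}
0\leq\Phi(r)+C-a<\varepsilon p^{v_p(r)}.
\end{align*}
Let $r\neq r'$ be two of them, with $i=v_p(r)\leq i'=v_p(r')$. By Lemma \ref{isometry},
\begin{align*}
p^i\leq|\Phi(r)-\Phi(r')|<\varepsilon p^{i'}.
\end{align*}
Hence there are at most $1+w/\log_p(1/\varepsilon)$ such elements. By Proposition \ref{duality}, $\fa_n$ needs at least $ew-w/\log_p(1/\varepsilon)-O_\varepsilon(1)$ generators. We conclude by letting $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Applications to Lubin--Tate groups}

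We choose the coordinate on $\G$ so that $[\pi](Z)=Z^q+\pi Z$, and we put $\Gamma_1=1+\pi\OO_K$. For the extension $K_n/K$, the group $P$ is the image of $\Gamma_1$, and
\begin{align*}
F=K_1,\qquad t=q-1,\qquad E=e(q-1),\qquad w=f(n-1).
\end{align*}
Its degree is $N_n=(q-1)p^w$, and $\delta=nN_n-p^w$.

\subsection{Invariant polar parts}

Let $D=k((Z))/k[[Z]]$ and $V=D^{\Gamma_1}$. Let $\cS$ be the set of pole orders of the nonzero elements of $V$.

The invariant differential of $\G$ is $\omega=\log_\G'(Z)\,dZ$. We have $\log_\G'\in1+Z\OO_K[[Z]]$ and $[a]^*\omega=a\omega$. The pairing $(A,x)\mapsto\operatorname{Res}(Ax\omega)$ identifies the dual of $k[[Z]]/(Z^N)$ with the elements of $D$ of pole order at most $N$. This identification is $\Gamma_1$-equivariant.

Evaluation at a primitive $\pi^n$-torsion point gives an equivariant isomorphism $k[[Z]]/(Z^{N_n})\cong\OO_{K_n}/\pi\OO_{K_n}$. Let $1\leq m\leq N_n$. Comparing the residue pairing with the trace pairing, we see that $m\in\cS$ if and only if $-m-\delta\in\cV(-\delta)$. The different is generated by an element of $F$, since $p^w\mid\delta$. Thus
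\begin{align}\label{SV}
m\in\cS\iff-m\in\cV(0)\qquad(1\leq m\leq N_n),
\end{align}
where $\cV(0)$ is formed in $K_n$. Proposition \ref{duality} now reads
\begin{align}\label{muLT}
\mu_{\OO_K[\Gal(K_n/K)]}(\OO_{K_n})=\max_{\rho\in\Z/(q-1)\Z}\#\bigl(\cS\cap\rho\cap[1,N_n]\bigr).
\end{align}

Let $J$ be the set of positive integers $j\leq C$ that are prime to $p$. It has $E$ elements. All of them are smaller than $C$, because $C$ is divisible by $p$ if it is an integer.

\begin{prop}\label{S}
\begin{enumerate}
\item The set $\cS$ contains $1,\dots,q-1$, and $p\cS\subset\cS$.
\item The set $\cS$ is contained in $\{jp^i:j\in J,\ i\geq0\}$, with finite complement.
\item For each class $\rho$ modulo $q-1$, we have $\#(\cS\cap\rho\cap[1,N])=e\log_pN+O(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\gamma=1+\pi u$, we have
\begin{align}\label{action}
\gamma Z=Z\oplus[u](Z^q)=Z+\bar uZ^q+O(Z^{q+1})
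\end{align}
in $k[[Z]]$. So $Z^{-m}\in V$ for $m\leq q-1$. As $V$ is stable under $p$-th powers, we obtain (1).

The inclusion in (2) follows from \eqref{SV} and \eqref{key} for large $n$. Conversely, let $j\in J$ and choose $l\geq1$ with $j\leq p^l$. By \eqref{radical}, $\Delta(\varpi_l^{-j})>0$. Lemma \ref{average} gives an element $y$ of some $K_n$ with $v_F(y)=-jp^{-l}$ and $\Delta(y)>0$. By \eqref{SV}, $jp^{w-l}\in\cS$. By (1), $jp^i\in\cS$ for all large $i$.

By (2), we have $\#(\cS\cap[1,N])=e(q-1)\log_pN+O(1)$. Each of the $q-1$ classes contributes at most $e\log_pN+O(1)$, by \eqref{muLT} and Theorem \ref{main2}. This forces (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{towers}(2)]
The first assertion follows from \eqref{muLT} and Proposition \ref{S}(3). Suppose that $e=1$. We may assume that $n\geq2$, since $K_1/K$ is tame. Put $s=(q-1)/(p-1)$, so that $C=ps$. The integers $s,ps,\dots,p^ws$ lie in $\cS\cap[1,N_n]$ and are congruent modulo $q-1$. Hence at least $w+1$ generators are needed.

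For the opposite inequality, we claim that every $m=jp^i\in\cS$ with $p\nmid j$ satisfies
\begin{align}\label{improved}
m\leq(q-1)(1+p+\dots+p^i)=p^{i+1}s-s.
\end{align}
If $i\geq f$, this follows from $j\leq ps-1$ and $s<p^i$.

If $i<f$, we show that $j\leq q-1$. Let $x=\sum_{1\leq r\leq m}c_rZ^{-r}\in V$ with $c_m\neq0$. For $r=j'p^l$ with $p\nmid j'$, put $h(r)=p^l(q-1)-r$. By \eqref{action},
\begin{align*}
\gamma Z^{-r}-Z^{-r}=-j'\bar u^{p^l}Z^{h(r)}+O(Z^{h(r)+1}).
\end{align*}
Let $h_0$ be the minimum of $h(r)$ over all $r$ with $c_r\neq0$. An index $r$ attaining it has $l\leq i$, and it is determined by $l$. The coefficient of $Z^{h_0}$ in $\gamma x-x$ is therefore a nonzero polynomial in $\bar u$ of degree less than $q$. It cannot vanish on all of $k$, so $0\leq h_0\leq h(m)$. This proves the claim.

By \eqref{improved}, the elements $m\in\cS\cap\rho$ with $p^w\nmid m$ satisfy $-m\in B_E(0,-\rho)$. There are at most $w$ of them by Proposition \ref{count}(2). The set $\rho\cap[1,N_n]$ contains only one multiple of $p^w$, so $w+1=d(n-1)+1$ generators suffice.
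\end{proof}

\subsection{Proof of Theorem \ref{main1}}

From now on $K\neq\Q_p$, so that $\kappa\coloneqq q/\pi$ is divisible by $\pi$. Put $\epsilon=1$ if $e=1$, and $\epsilon=0$ otherwise. We write $y'$ for $dy/dZ$.

\begin{lem}\label{cocycle}
For $\gamma\in\Gamma_1$, we have $\gamma Z-Z\in k[[Z^{p^{f-\epsilon}}]]$. In particular, $\gamma$ commutes with $d/dZ$ on $k((Z))$. If $e=1$ and we write $\gamma Z-Z=b_\gamma^{q/p}$, then
\begin{align*}
b_\gamma'=c\,(Z^{p-1}-\gamma Z^{p-1})
\end{align*}
for a constant $c\in k^\times$ independent of $\gamma$.
\end{lem}

\begin{proof}
Differentiating $\log_\G([\pi](Z))=\pi\log_\G(Z)$ and iterating, we get
\begin{align*}
\log_\G'(Z)=\prod_{n\geq0}\bigl(1+\kappa[\pi^n](Z)^{q-1}\bigr)=1+\kappa R(Z),\qquad\overline R=\sum_{n\geq0}Z^{(q-1)q^n}.
\end{align*}
Write $[\gamma](Z)=\gamma\cdot Z+\sum_{m\geq2}a_mZ^m$ in $\OO_K[[Z]]$. The relation $[\gamma]^*\omega=\gamma\cdot\omega$ shows that each $ma_m$ is divisible by $\kappa$, and that
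\begin{align}\label{derivative}
\sum_{m\geq2}\overline{ma_m/\kappa}\;Z^{m-1}=\overline R-\gamma\overline R.
\end{align}
If $a_m$ is a unit, then $ev_p(m)\geq ef-1$. This proves the first assertion, and the second follows because $f-\epsilon\geq1$.

Let $e=1$, so that $f\geq2$. The Cartier operator
\begin{align*}
\sum_m\beta_mZ^{m-1}dZ\longmapsto\sum_m\beta_{pm}^{1/p}Z^{m-1}dZ
\end{align*}
commutes with $\gamma$, and $\gamma$ fixes $dZ$. Multiply \eqref{derivative} by $dZ$ and apply this operator $f-1$ times. The left-hand side becomes $(\overline{\pi/p})^{p/q}\,db_\gamma$, while $\overline R\,dZ$ becomes $Z^{p-1}dZ$. The formula follows.
\end{proof}

Let $D^{(l)}\subset D$ be the image of $k((Z^{p^l}))$, and put $U_j=(D/D^{(j)})^{\Gamma_1}$. We define additive maps
\begin{align*}
\Theta_l:V\longrightarrow D^{(l)},\qquad\Theta_l(v)=(Zv^q)^{p^l}.
\end{align*}
For any representative $v\in k((Z))$ of an element of $V$, we have
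\begin{align}\label{theta}
\gamma(Zv^q)-Zv^q\equiv(\gamma Z-Z)v^q\bmod k[[Z]].
\end{align}
By Lemma \ref{cocycle}, $\Theta_l(v)$ is therefore invariant modulo $D^{(f-\epsilon+l)}$.

\begin{prop}\label{U}
The image of $\sum_{l=\epsilon}^{f-1}\Theta_l(V)$ has finite index in $U_f$.
\end{prop}

\begin{proof}
By Proposition \ref{S}(2), $\cS\setminus q\cS$ is finite. Hence $V^q=\{v^q:v\in V\}$ has finite index in $V$. Let $U_j^{(l)}=U_j\cap(D^{(l)}/D^{(j)})$. The kernel of $d/dZ$ on $D$ is $D^{(1)}$. So for $l<j$, the map $y^{p^l}\mapsto y'$ induces an injection
\begin{align*}
\partial_l:U_j^{(l)}/U_j^{(l+1)}\longrightarrow V.
\end{align*}
If $j\leq f-\epsilon+l$, then $\Theta_l(v)$ defines an element of $U_j^{(l)}$, and $\partial_l\Theta_l(v)=v^q$. Consequently $\sum_{l=\epsilon}^{f-1}\Theta_l(V)$ has finite index in $U_f^{(\epsilon)}$. This finishes the proof if $e\geq2$.

Let $e=1$. We must show that $\partial_0(U_f)$ is finite. The same argument shows that $\sum_{l=0}^{f-2}\Theta_l(V)$ has finite index in $U_{f-1}$. Thus every element in a subgroup of finite index of $U_f$ is congruent, modulo $\sum_{l\geq1}\Theta_l(V)$, to an element
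\begin{align*}
x=Zv^q+z^{q/p}\in U_f\qquad(v\in V,\ z\in D).
\end{align*}
Since $\partial_0x=v^q$, it suffices to prove that only finitely many $v$ occur.

By \eqref{theta}, the invariance of $x$ means that $b_\gamma v^p+\gamma z-z\in D^{(1)}$ for all $\gamma\in\Gamma_1$. Differentiating and using Lemma \ref{cocycle}, we find that
\begin{align*}
z'-cZ^{p-1}v^p\in V.
\end{align*}
Consider the projection of $D$ onto the monomials whose exponent is congruent to $-1$ modulo $p$. It kills $V^q$, so it has finite image on $V$. It also kills $z'$ and fixes $Z^{p-1}v^p$. As $v\mapsto Z^{p-1}v^p$ is injective on $D$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Each $A\in\OO_K[[Z]]$ has a unique expression $A=\sum_{i=0}^{q-1}Z^iA_i([\pi](Z))$ with $A_i\in\OO_K[[Z]]$. The series $Z\oplus\zeta$ are the roots of $T^q+\pi T-[\pi](Z)$. By Newton's identities, $A\in M$ if and only if $(q-1)A_{q-1}=\kappa A_0$. Hence $M_N$ is spanned by the monomials $Z^{m-1}$ with $1\leq m\leq N$ and $q\nmid m$.

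We saw in the proof of Lemma \ref{cocycle} that $\omega\equiv dZ\bmod\pi$. So the dual of $M_N$ consists of the elements of $D/D^{(f)}$ of pole order at most $N$. Here the pole order of a class is the least pole order of a representative. Let $\cT$ be the set of pole orders of the nonzero elements of $U_f$. The $(q-1)$-th roots of unity in $\Gamma$ act by $Z\mapsto\zeta Z$. Nakayama's lemma then gives
\begin{align*}
\mu_\Lambda(M_N)=\max_{\rho\in\Z/(q-1)\Z}\#\bigl(\cT\cap\rho\cap[1,N]\bigr).
\end{align*}
By Proposition \ref{U}, $\cT$ differs by a finite set from the disjoint union
\begin{align*}
\bigsqcup_{l=\epsilon}^{f-1}\{(qm-1)p^l:m\in\cS\}.
\end{align*}
Each map $m\mapsto(qm-1)p^l$ permutes the classes modulo $q-1$. Proposition \ref{S}(3) yields $\mu_\Lambda(M_N)=e(f-\epsilon)\log_pN+O(1)$, which is the stated formula.

(2) By (1), $M$ is not finitely generated over $\Lambda'$. In view of Lemma \ref{baire}, it suffices to show that $M$ is torsion-free. Regard a nonzero $\lambda\in\Lambda'$ as a measure on $1+p^2\OO_K$, and put $\lambda(s)=\int a^s\,d\lambda(a)$. This is a power series in $s$ that converges on $\Z_p$. It is not identically zero, because polynomials over $K$ are dense in the continuous $K$-valued functions on $1+p^2\OO_K$. By Strassmann's theorem, it has finitely many zeros in $\Z_p$.

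Write $A\in M$ as $\sum_{j\geq0}c_j\log_\G(Z)^j$ in $K[[Z]]$. Then $\lambda A=\sum_j\lambda(j)c_j\log_\G(Z)^j$. If $\lambda A=0$, then $A$ is a polynomial in $\log_\G(Z)$, so $A-c_0$ vanishes at every torsion point of $\G$. The Weierstrass preparation theorem gives $A=c_0$. The only constant in $M$ is $0$, so $A=0$.
\end{proof}

\end{document}
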